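# Measurable Cones via Boolean Polynomials

Claude

*Autonomous unpublished manuscript*

### A Short Proof of Cartesian Closure and Adequacy

**Abstract.** Ehrhard, Pagani and Tasson proved that measurable cones and stable, measurable functions form a cpo-enriched cartesian closed category, and that this category is a sound and adequate model of PCF with continuous sampling. We give a short, self-contained proof, with the same definitions and no extra hypothesis. It rests on the fact that a function is pre-stable exactly when it preserves polynomials with positive coefficients in Boolean variables. Composition is then immediate, function spaces are ordered coefficient by coefficient, and one exponential law yields both evaluation and currying.

## 1 Introduction

Since Kozen [1981], a first-order probabilistic program has been read as a transformer of measures. Higher-order programs need more, because measurable spaces do not form a cartesian closed category [Aumann 1961]. Ehrhard, Pagani and Tasson [2018], cited below as [EPT], interpret types as the normed cones of Selinger [2004] and programs as *stable*, *measurable* functions. Their main theorem is that the resulting category $\mathbf{Cstab}_{\mathsf m}$ is cartesian closed and cpo-enriched (Theorem 6.4 below). It gives a sound and adequate model of a probabilistic language PPCF (Proposition 7.1 and Theorem 7.3).

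The difficulty lies in stability. A stable function is Scott-continuous and *pre-stable*, which means that all its iterated finite differences are positive. With this definition it is not even clear that morphisms compose. The proof in [EPT] constructs a "local cone" at each point, shows that two definitions of pre-stability agree, and goes through seven further lemmas, the last being an induction on a generalized chain rule. Evaluation and currying then need separate computations with sums over even and odd subsets.

We avoid this calculus. Call a map $\{0,1\}^n\to P$ a *cube* if it is a polynomial with coefficients in the cone $P$. Pre-stability says that cubes of degree one are sent to cubes. But every cube comes from one of degree one by substituting monomials for variables, and such a substitution keeps coefficients positive. Hence

> a function is pre-stable if and only if it sends cubes to cubes.

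Measurability is already a condition of this form, with measurable paths in place of cubes. The two conditions can therefore be treated together, and cartesian closure follows by the argument familiar from diffeological and quasi-Borel spaces. Section 8 discusses the origins of these ideas.

We also shorten the proof of adequacy. A classical property of harmonic functions of a Markov chain (Lemma 3.2) gives one of the two inequalities. It also replaces the three inductions on reduction lengths that [EPT] use for the other.

**Contents.** Section 2 lists the textbook facts we use, and Section 3 presents PPCF. Sections 4, 5, 6.1 and 6.2 contain the entire proof of cartesian closure and do not depend on Section 3. Sections 6.3 and 7 treat the model of PPCF. No result of [EPT] is assumed.

**Notations.** We write $\mathbf 2=\{0,1\}$ and $[n]=\{1,\dots,n\}$. The characteristic function of $U$ is $\chi_U$, the Dirac measure at $r$ is $\delta_r$, and $\mathsf{unif}$ is the uniform distribution on $[0,1]$. A *chain* is a non-decreasing sequence. A *cpo* is a poset with a least element in which every chain has a least upper bound (lub).

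## 2 Compendium of kernels and Boolean polynomials

**Kernels.** The spaces $\mathbb R^n$ carry their Borel $\sigma$-algebras. A *kernel* $K$ from $X$ to $Y$ is a family of sub-probability measures $K(x)$ on $Y$ such that $x\mapsto K(x)(U)$ is measurable for every measurable $U$. We use the following standard facts, in which measures have mass at most $1$ and integrands are measurable with values in $[0,1]$. Each is checked on indicator functions and extended by monotone convergence; see [Kallenberg 2002, Chapter 1] for background.

- **(K1)** The map $x\mapsto\int h(x,y)\,K(x)(dy)$ is measurable.
- **(K2)** The setwise integral $\nu=\int K(x)\,\mu(dx)$ is a measure, and $\int h\,d\nu=\iint h(y)\,K(x)(dy)\,\mu(dx)$.
- **(K3)** If $\mu_k\uparrow\mu$ setwise and $h_k\uparrow h$ pointwise, then $\mu$ is a measure and $\int h_k\,d\mu_k\uparrow\int h\,d\mu$.

**Boolean polynomials.** For $t\in\mathbf 2^n$ and $J\subseteq[n]$, the *monomial* $t^J$ is $\prod_{j\in J}t_j$. Thus $t^\emptyset=1$ and $t^It^J=t^{I\cup J}$. Every map $c$ from $\mathbf 2^n$ to an abelian group has a unique expansion

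$$c(t)=\sum_{J\subseteq[n]}t^J c_J,\qquad\text{given by}\qquad c_J=\sum_{I\subseteq J}(-1)^{|J\setminus I|}\,c(\chi_I).\tag{1}$$

This is inclusion–exclusion, or Möbius inversion on subsets [Rota 1964]. We call the $c_J$ the *coefficients* of $c$.

## 3 The language PPCF

The language and its operational semantics are those of [EPT].

### 3.1 Syntax

Types are $A::=\mathcal R\mid A\to A$, and terms are

$$M::=x\mid\lambda x^A.M\mid MN\mid \mathtt YM\mid\underline r\mid\mathtt{sample}\mid\underline p(M_1,\dots,M_n)\mid\mathtt{ifz}(L,M,N)\mid\mathtt{let}(x,M,N).$$

Here $r\in\mathbb R$, and $p$ ranges over a fixed countable set of measurable maps $\mathbb R^n\to\mathbb R$. The first four constructs are typed as in PCF. The other five have type $\mathcal R$, as do their immediate subterms and the variable $x$ that $\mathtt{let}$ binds in $N$.

Let $\Lambda^{\Gamma\vdash A}$ be the set of terms of type $A$ in context $\Gamma$. Replacing each occurrence of a numeral by a hole gives the *skeleton* of a term. There are countably many skeletons, and the terms with a given skeleton form a copy of some $\mathbb R^n$. As a measurable space, $\Lambda^{\Gamma\vdash A}$ is the disjoint union of these copies.

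### 3.2 Reduction

Redexes are contracted by the rules

$$(\lambda x.M)N\to M\{N/x\},\qquad \mathtt YM\to M(\mathtt YM),\qquad \mathtt{let}(x,\underline r,N)\to N\{\underline r/x\},$$

$$\mathtt{ifz}(\underline 0,M,N)\to M,\qquad \mathtt{ifz}(\underline r,M,N)\to N\quad(r\neq0),$$

$$\underline p(\underline{r_1},\dots,\underline{r_n})\to\underline{p(r_1,\dots,r_n)},\qquad \mathtt{sample}\to\underline r\quad(r\in[0,1]).$$

The rules apply inside the evaluation contexts

$$E::=[\,]\mid EN\mid\mathtt{ifz}(E,M,N)\mid\mathtt{let}(x,E,N)\mid\underline p(\underline{r_1},\dots,\underline{r_{i-1}},E,M_{i+1},\dots,M_n).$$

By structural induction, a term has at most one decomposition $E[R]$ with $R$ a redex. It is *normal* if it has none. For $r\in[0,1]$, let $\mathsf{step}(M,r)$ be the reduct of $M$, where $r$ is the value drawn if the redex is $\mathtt{sample}$. For normal $M$, let $\mathsf{step}(M,r)=M$. The transition probabilities are

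$$\mathrm{Red}(M)(V)=\int_0^1\chi_V(\mathsf{step}(M,r))\,dr.$$

**Lemma 3.1.** *The maps $\mathsf{step}$ and $M\mapsto E[M]$ are measurable, and $\mathrm{Red}$ is a kernel.*

*Proof.* The skeleton of $M$ determines that of $\mathsf{step}(M,r)$, provided that for an $\mathtt{ifz}$ redex we also know whether the tested numeral is $0$. This splits the domain into countably many measurable pieces. On each piece, every numeral of the result is a coordinate of $(M,r)$, or some $p$ applied to coordinates. So $\mathsf{step}$ is measurable, and $\mathrm{Red}$ is a kernel by (K1). On each skeleton, $M\mapsto E[M]$ only inserts constant coordinates. ∎

For closed $M$ of type $\mathcal R$ and measurable $U\subseteq\mathbb R$, put

$$\mathcal O(M)(U)=\sup_k\ \mathrm{Red}^k(M)(\{\underline r\mid r\in U\}).$$

This is the quantity $\mathrm{Red}^\infty(M,\underline U)$ of [EPT]. The sequence is non-decreasing because numerals are normal, so $\mathcal O$ is a kernel by (K3).

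A function $h:\Lambda^{\Gamma\vdash A}\to[0,1]$ is *harmonic* if it is measurable and $h(M)=\int_0^1h(\mathsf{step}(M,r))\,dr$ for all $M$. By monotone convergence, $M\mapsto\mathcal O(M)(U)$ is harmonic.

**Lemma 3.2.** *If $h$ is harmonic on $\Lambda^{\vdash\mathcal R}$, then $h(M)\ge\int h(\underline r)\,\mathcal O(M)(dr)$.*

*Proof.* We have $h(M)=\int h(N)\,\mathrm{Red}^k(M)(dN)$ for every $k$. Restrict the integral to numerals and apply (K3). ∎

**Corollary 3.3.** *If $M$ and $E[M]$ are closed of type $\mathcal R$, then $\mathcal O(E[M])\ge\int\mathcal O(E[\underline r])\,\mathcal O(M)(dr)$ setwise.*

*Proof.* Either $N$ is normal, or $\mathsf{step}(E[N],r)=E[\mathsf{step}(N,r)]$. So $N\mapsto\mathcal O(E[N])(U)$ is harmonic, and Lemma 3.2 applies. ∎

## 4 Cones and cubes

**Definition 4.1.** A *cone* is an $\mathbb R^+$-semimodule $P$ with cancellative addition and a map $\|\cdot\|:P\to\mathbb R^+$ such that

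$$\|\alpha x\|=\alpha\|x\|,\qquad\|x\|=0\Rightarrow x=0,\qquad\|x\|\le\|x+y\|\le\|x\|+\|y\|.$$

Its *unit ball* is $\mathcal BP=\{x\mid\|x\|\le1\}$. It is ordered by setting $x\le y$ when $y=x+z$ for some $z\in P$. It is *complete* if every chain in $\mathcal BP$ has a lub, and this lub lies in $\mathcal BP$.

By cancellation, $P$ embeds in its group of differences $P-P$, where $x\le y$ reads $y-x\in P$. All signed sums below are computed in such groups.

**Lemma 4.2.** *In a complete cone, bounded chains have lubs, and $\sup_k(x_k+y_k)=\sup_kx_k+\sup_ky_k$ for such chains.*

*Proof.* Multiplication by $\alpha>0$ is an order automorphism, which gives the first claim. Translation by $y$ is an order isomorphism onto the upper set $\{z\mid z\ge y\}$, so it preserves lubs of chains. Hence the right-hand side is $\sup_{j,k}(x_j+y_k)$, and the terms with $j=k$ are cofinal. ∎

### 4.1 Stable Functions

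**Definition 4.3.** Let $P,Q$ be complete cones. A map $f:\mathcal BP\to Q$ is *pre-stable* if

$$\Delta f(x;u_1,\dots,u_n):=\sum_{I\subseteq[n]}(-1)^{n-|I|}f\Big(x+\sum_{i\in I}u_i\Big)$$

belongs to $Q$ for all $n\geq 0$ and all $x,u_1,\dots,u_n\in P$ with $x+\sum_iu_i\in\mathcal BP$. It is *Scott-continuous* if it is bounded, non-decreasing, and preserves lubs of chains. It is *stable* if it has both properties.

In [EPT] the first condition is written $\Delta^-f\le\Delta^+f$, with the negative terms moved to the left. For $n=1$ it says that $f$ is non-decreasing.

### 4.2 Pre-stable Functions Preserve Cubes

**Definition 4.4.** A *cube* of $P$ is a map $c:\mathbf 2^n\to P$ whose coefficients $c_J$ all belong to $P$. It is a cube *of $\mathcal BP$* if its values lie in $\mathcal BP$.

Equivalently, a cube is a finite sum of terms $t^Ja$ with $a\in P$. A product of monomials is a monomial, so *substituting monomials for the variables of a cube gives a cube*.

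**Theorem 4.5.** *A map $f:\mathcal BP\to Q$ is pre-stable if and only if $f\circ c$ is a cube of $Q$ for every cube $c$ of $\mathcal BP$.*

*Proof.* For an *affine* cube $a(s)=x+\sum_is_iu_i$ of $\mathcal BP$, formula (1) reads

$$(f\circ a)_J=\Delta f(x;(u_j)_{j\in J}).$$

So $f$ is pre-stable if and only if it sends affine cubes to cubes.

Suppose that it does, and let $c(t)=\sum_Jt^Jc_J$ be any cube of $\mathcal BP$. Take a new variable $s_J$ for each $J$, and put $a(s)=\sum_Js_Jc_J$. This affine cube lies in $\mathcal BP$, because $a(s)\le c(1,\dots,1)$. Hence $f\circ a$ is a cube. Substituting $t^J$ for $s_J$ turns it into $f\circ c$, which is therefore a cube. ∎

In particular, pre-stable maps between unit balls compose.

**Example 4.6.** The weak parallel-or $(s,t)\mapsto s+t-st$ on $[0,1]^2$ is the example of [EPT] showing that Scott continuity alone is insufficient. It is not pre-stable: its restriction to the cube $\mathbf 2^2\subseteq[0,1]^2$ has the coefficient $-1$.

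## 5 Measurability and probes

**Definition 5.1.** A *measurable cone* is a complete cone $P$ with a set $\mathsf T^n(P)$ of *tests* for each $n\in\mathbb N$. A test $m\in\mathsf T^n(P)$ assigns to each $r\in\mathbb R^n$ a linear map $m(r):P\to\mathbb R^+$ that is Scott-continuous on $\mathcal BP$. We require:

1. $0\in\mathsf T^n(P)$;
2. $m\circ h\in\mathsf T^k(P)$ whenever $m\in\mathsf T^n(P)$ and $h:\mathbb R^k\to\mathbb R^n$ is measurable;
3. $r\mapsto m(r)(x)$ is measurable for every test $m$ and every $x\in P$.

A *path* is a bounded map $\gamma:\mathbb R^n\to P$ such that $(r,s)\mapsto m(r)(\gamma(s))$ is measurable for every test $m$, of any arity. A stable map $f:\mathcal BP\to Q$ is *measurable* if $f\circ\gamma$ is a path for every path $\gamma$ with values in $\mathcal BP$.

The objects of $\mathbf{Cstab}_{\mathsf m}$ are the measurable cones. Its morphisms from $P$ to $Q$ are the stable measurable maps $\mathcal BP\to\mathcal BQ$.

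A *probe* is a map $S^n\to P$ that is either a cube ($S=\mathbf 2$) or a path ($S=\mathbb R$). Constant maps are probes of both kinds, by axiom 3 in the case of paths. Paths are closed under precomposition with measurable maps, and cubes under substitution of monomials. In particular, a probe remains a probe when we permute variables, identify variables, or add dummy ones.

By Theorem 4.5,

$$f:\mathcal BP\to\mathcal BQ\ \text{ is a morphism}\iff f\text{ preserves probes and lubs of chains.}\tag{2}$$

Monotonicity need not be listed, since it follows from preservation of cubes. By (2), $\mathbf{Cstab}_{\mathsf m}$ is a category and contains all constant maps between unit balls.

## 6 Cartesian closure of $\mathbf{Cstab}_{\mathsf m}$

### 6.1 Products

Give a finite product $\prod_iP_i$ the componentwise operations, the norm $\max_i\|x_i\|$, and the tests

$$m(r)(x)=\sum_im_i(r)(x_i),\qquad m_i\in\mathsf T^n(P_i).$$

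The empty product is $\{0\}$. The unit ball, the order, lubs and coefficients are all computed componentwise, and the axioms of a measurable cone are inherited from the factors.

A map into the product is a probe if and only if its components are. For cubes this is clear. For paths, use that sums of measurable functions are measurable and, conversely, take all $m_i$ but one to be $0$. By (2), projections and tuples of morphisms are morphisms. So $\prod_iP_i$ is the categorical product.

### 6.2 Function Spaces

Fix measurable cones $P$ and $Q$. Let $H=(P\Rightarrow Q)$ be the set of stable measurable maps $\mathcal BP\to Q$, with $\|f\|=\sup_{x\in\mathcal BP}\|f(x)\|$. It is closed under pointwise sums and scalar multiples, by Lemma 4.2 and the linearity of coefficients and tests. It inherits the cone axioms from $Q$, and $\mathcal BH$ is the set of morphisms from $P$ to $Q$. We regard $H-H$ as a group of maps $\mathcal BP\to Q-Q$.

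The order of $H$ is in general not the pointwise order, but it is the coefficientwise one.

**Lemma 6.1.** *We have $f\le g$ in $H$ if and only if $(f\circ c)_J\le(g\circ c)_J$ for all cubes $c$ of $\mathcal BP$ and all $J$.*

*Proof.* The condition says that $h=g-f$ sends cubes of $\mathcal BP$ to cubes of $Q$. This holds if $h\in H$, by Theorem 4.5.

Conversely, assume it. Constant cubes show that $h$ takes its values in $Q$. So $h$ is pre-stable, hence non-decreasing, and it is bounded because $h(x)\le g(x)$. For a chain $(x_k)$ in $\mathcal BP$ with lub $x$, Lemma 4.2 gives

$$f(x)+h(x)=g(x)=\sup_k\big(f(x_k)+h(x_k)\big)=f(x)+\sup_kh(x_k),$$

and we cancel $f(x)$. Finally, for a test $m$ and a path $\gamma$,

$$m(r)(h(\gamma(s)))=m(r)(g(\gamma(s)))-m(r)(f(\gamma(s)))$$

is measurable in $(r,s)$. Thus $h\in H$. ∎

**Lemma 6.2.** *The cone $H$ is complete, and lubs of chains in $\mathcal BH$ are pointwise.*

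*Proof.* Let $(f_k)$ be a chain in $\mathcal BH$, and put $f(x)=\sup_kf_k(x)\in\mathcal BQ$. Let $c$ be a cube of $\mathcal BP$. For each $J$, the coefficients $(f_k\circ c)_J$ form a chain by Lemma 6.1. This chain is bounded, since $(f_k\circ c)_J\le f_k(c(1,\dots,1))$. Lemma 4.2 gives $f(c(t))=\sum_Jt^J\sup_k(f_k\circ c)_J$, that is,

$$(f\circ c)_J=\sup_k\,(f_k\circ c)_J.\tag{3}$$

So $f$ preserves cubes. It preserves lubs, because lubs commute with each other. It preserves paths, because $m(r)(f(\gamma(s)))=\sup_km(r)(f_k(\gamma(s)))$. Hence $f\in\mathcal BH$. By (3) and Lemma 6.1, it is the lub of the $f_k$. ∎

The tests of $H$ of arity $n$ are the maps $\gamma\triangleright m$, for a path $\gamma:\mathbb R^n\to\mathcal BP$ and $m\in\mathsf T^n(Q)$, defined by

$$(\gamma\triangleright m)(r)(f)=m(r)(f(\gamma(r))).$$

This expression is linear in $f$, and Scott-continuous in $f$ by Lemma 6.2. Axiom 1 holds with $m=0$. Axiom 2 holds because $(\gamma\triangleright m)\circ h=(\gamma\circ h)\triangleright(m\circ h)$. Axiom 3 holds because $f\circ\gamma$ is a path. So $H$ is a measurable cone.

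**Lemma 6.3 (Exponential law).** *Let $S$ be $\mathbf 2$ or $\mathbb R$. A map $\varphi:S^n\to\mathcal BH$ is a probe if and only if, for every $k$ and every probe $\gamma:S^k\to\mathcal BP$, the map*

$$\varphi\cdot\gamma:(s,t)\mapsto\varphi(s)(\gamma(t))$$

*is a probe of $Q$.*

*Proof.* *Cubes.* Expand $\varphi(s)=\sum_Is^I\varphi_I$ with $\varphi_I\in H-H$. Then

$$\varphi(s)(\gamma(t))=\sum_{I,J}s^It^J\,(\varphi_I\circ\gamma)_J.$$

By Lemma 6.1, the difference $\varphi_I$ lies in $H$ exactly when $(\varphi_I\circ\gamma)_J\in Q$ for all $\gamma$ and $J$.

*Paths.* The second condition says that $m(r)(\varphi(s)(\gamma(t)))$ is measurable in $(r,s,t)$, for all $m$ and $\gamma$. The first says the same with $r$ and $t$ identified, for $m$ and $\gamma$ of equal arity. So the second implies the first. For the converse, add dummy variables so that $m$ and $\gamma$ both become functions of the pair $(r,t)$. ∎

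**Theorem 6.4.** *The category $\mathbf{Cstab}_{\mathsf m}$ is cartesian closed, with exponential $P\Rightarrow Q$ and evaluation $\mathrm{Ev}(f,x)=f(x)$. Its hom-sets are cpos, on which composition, pairing and currying are continuous. The least fixed point operator $\mathsf{fix}(f)=\sup_kf^k(0)$ is a morphism from $P\Rightarrow P$ to $P$.*

*Proof.* We use (2).

*Evaluation.* If $\langle\varphi,\gamma\rangle$ is a probe of $\mathcal BH\times\mathcal BP$, its image under $\mathrm{Ev}$ is $t\mapsto(\varphi\cdot\gamma)(t,t)$. This is a probe by Lemma 6.3. For chains, Lemma 6.2 gives

$$(\sup_kf_k)(\sup_jx_j)=\sup_{k,j}f_k(x_j)=\sup_kf_k(x_k).$$

*Currying.* Let $f$ be a morphism from $R\times P$ to $Q$, and put $g(z)(x)=f(z,x)$. Each $g(z)$ is in $\mathcal BH$, because constant maps are morphisms. Let $\eta$ and $\gamma$ be probes of the same kind in $\mathcal BR$ and $\mathcal BP$. Then $(s,t)\mapsto(\eta(s),\gamma(t))$ is a probe, and $f$ sends it to $(g\circ\eta)\cdot\gamma$. By Lemma 6.3, $g\circ\eta$ is a probe. So $g$ preserves probes, and in particular is non-decreasing. It preserves lubs because $f$ does and lubs in $\mathcal BH$ are pointwise. It is clearly the only map with $\mathrm{Ev}\circ(g\times\mathrm{id})=f$.

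*Enrichment.* The hom-set $\mathcal BH$ is a cpo by Lemma 6.2. In a cartesian closed category, composition, pairing and currying are given by morphisms on the function spaces, so here they are Scott-continuous. Likewise $Z(F)(f)=f(F(f))$ defines an endomorphism $Z$ of $(P\Rightarrow P)\Rightarrow P$. The chain $Z^k(0)$ satisfies $Z^k(0)(f)=f^k(0)$. Its lub is a morphism, and equals $\mathsf{fix}$ by Lemma 6.2. By Kleene's theorem, $\mathsf{fix}(f)$ is the least fixed point of $f$. ∎

**Remark.** If $0$ is the only test of a cone, every bounded map into it is a path. Such cones are closed under products and function spaces. So the category $\mathbf{Cstab}$ of complete cones and stable maps is cartesian closed too.

### 6.3 Integration

Let $\mathcal M$ be the cone of finite measures on $\mathbb R$, normed by total mass. Its order is the setwise order, and it is complete by (K3). Its tests are the maps $m(r)(\mu)=\mu(U)$ for measurable $U$. The paths of $\mathcal{BM}$ are thus the kernels from $\mathbb R^n$ to $\mathbb R$. In particular, $r\mapsto\delta_r$ is a path.

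**Lemma 6.5.** *The following are morphisms into $\mathcal M$, from $\mathcal M\times(\mathcal M\Rightarrow\mathcal M)$, $\mathcal M\times\mathcal M^2$ and $\mathcal M^n$ respectively:*

$$\begin{aligned}
\mathsf{bind}(\mu,f)&=\int f(\delta_r)\,\mu(dr),\\
\mathsf{cond}(\mu,(\nu,\nu'))&=\int\big(\chi_{\{0\}}(r)\,\nu+\chi_{\mathbb R\setminus\{0\}}(r)\,\nu'\big)\,\mu(dr),\\
p_*(\mu_1,\dots,\mu_n)&=\int\!\cdots\!\int\delta_{p(r_1,\dots,r_n)}\,\mu_n(dr_n)\cdots\mu_1(dr_1).
\end{aligned}$$

*Proof.* Each map sends the unit ball into $\mathcal{BM}$ and is additive in each displayed argument. Such a map $b$ preserves cubes. For two arguments this reads

$$b(c(t),d(t))=\sum_{I,J}t^{I\cup J}\,b(c_I,d_J),$$

and the same expansion works for $n$ arguments. Lubs are preserved by (K3) and paths by (K1), each applied once per integral sign. For $\mathsf{bind}$, (K1) requires that $(s,r)\mapsto\varphi(s)(\delta_r)(U)$ be measurable when $\varphi$ is a path. This follows from Lemma 6.3. ∎

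## 7 Soundness and adequacy of the model

### 7.1 Interpreting Terms

Let $[\![\mathcal R]\!]=\mathcal M$ and $[\![A\to B]\!]=[\![A]\!]\Rightarrow[\![B]\!]$, and interpret contexts by products. Variables, abstractions and applications are interpreted by the cartesian closed structure. For $g\in\mathcal B[\![\Gamma]\!]$, the remaining clauses are

$$[\![\underline r]\!]g=\delta_r,\qquad[\![\mathtt{sample}]\!]g=\mathsf{unif},\qquad[\![\mathtt YM]\!]g=\mathsf{fix}([\![M]\!]g),$$

$$\begin{aligned}
[\![\mathtt{let}(x,M,N)]\!]g&=\mathsf{bind}([\![M]\!]g,[\![\lambda x.N]\!]g),\\
[\![\mathtt{ifz}(L,M,N)]\!]g&=\mathsf{cond}([\![L]\!]g,([\![M]\!]g,[\![N]\!]g)),\\
[\![\underline p(M_1,\dots,M_n)]\!]g&=p_*([\![M_1]\!]g,\dots,[\![M_n]\!]g).
\end{aligned}$$

By Tonelli's theorem, $p_*(\mu_1,\dots,\mu_n)$ is the image of the product measure under $p$, so this is the interpretation of [EPT]. Every $[\![M]\!]$ is a morphism, by Theorem 6.4 and Lemma 6.5. As for any $\lambda$-calculus with constants, structural induction gives the substitution property $[\![M\{N/x\}]\!]g=[\![M]\!](g,[\![N]\!]g)$.

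### 7.2 Soundness

Let $A=B_1\to\dots\to B_k\to\mathcal R$. An *observation* on $\Lambda^{\Gamma\vdash A}$ is a function

$$D(M)=([\![M]\!]g\,b_1\cdots b_k)(U),$$

where $g\in\mathcal B[\![\Gamma]\!]$, $b_i\in\mathcal B[\![B_i]\!]$, and $U\subseteq\mathbb R$ is measurable.

**Proposition 7.1 (Soundness).** *Every observation is harmonic. That is, for all $\Gamma\vdash M:A$,*

$$[\![M]\!]=\int[\![N]\!]\ \mathrm{Red}(M)(dN),$$

*where the integral is taken pointwise in $g,b_1,\dots,b_k,U$.*

*Proof.* Fix a skeleton, and let $T$ be the term obtained by filling its holes with fresh variables. By substitution, the restriction of $D$ to this skeleton is

$$(r_1,\dots,r_n)\mapsto\big([\![T]\!](g,\delta_{r_1},\dots,\delta_{r_n})\,b_1\cdots b_k\big)(U).$$

This is a path followed by a morphism and a test. So $D$ is measurable.

The equation is trivial for normal terms. A redex other than $\mathtt{sample}$ has the same denotation as its contractum. This follows from substitution, from the fixed point equation, and from the fact that integrating against $\delta_r$ evaluates at $r$. Since the interpretation is compositional, it remains to prove

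$$D(E[\mathtt{sample}])=\int_0^1D(E[\underline r])\,dr.$$

We use induction on $E$, for all observations at once.

- For $E=[\,]$, the claim is $\mathsf{unif}=\int_0^1\delta_r\,dr$.
- For $E=E'N$, apply the induction hypothesis with the extra argument $[\![N]\!]g$.
- Otherwise $E=F[E']$, where $F$ is a single $\mathtt{let}$, $\mathtt{ifz}$ or $\underline p$ around the hole. The formulas of Lemma 6.5 give $D(F[L])=\int w\,d([\![L]\!]g)$, for a measurable $w:\mathbb R\to[0,1]$ independent of $L$. By induction, $[\![E'[\mathtt{sample}]]\!]g=\int_0^1[\![E'[\underline r]]\!]g\,dr$. Now apply (K2). ∎

**Remark.** For the sampling case, [EPT] appeal to the linearity and Scott continuity of evaluation contexts. These two properties alone do not imply commutation with integrals (cf. [Ehrhard and Geoffroy 2025]). Taking the atomless part of a measure has both, yet it kills every $\delta_r$ and fixes $\mathsf{unif}$. The induction above supplies the commutation that is needed.

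### 7.3 Adequacy

We use the logical relation of [EPT], in the style of Plotkin [1977]. It relates elements of $\mathcal B[\![A]\!]$ to closed terms of type $A$. At ground type, $\mu\prec M$ means $\mu\le\mathcal O(M)$. At arrow types, $f\prec M$ means that $f(u)\prec MN$ whenever $u\prec N$. The relation has three closure properties.

- **(a)** The set $\{u\mid u\prec M\}$ contains $0$ and is closed under lubs of chains.
- **(b)** If $M\to N$ by a rule other than sampling, and $u\prec N$, then $u\prec M$.
- **(c)** At ground type, if $\mu\prec M$ and $K$ is a kernel with $K(r)\prec E[\underline r]$ for all $r$, then $\int K(r)\,\mu(dr)\prec E[M]$.

Property (a) follows by induction on types, since lubs are pointwise. So does (b): at ground type $\mathcal O(M)=\mathcal O(N)$ by harmonicity, and at arrow types $ML\to NL$ by the same rule. Property (c) follows from Corollary 3.3 and the monotonicity of the integral.

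**Lemma 7.2.** *Let $x_1:B_1,\dots,x_k:B_k\vdash M:A$, and let $u_i\prec N_i$ for all $i$. Then $[\![M]\!]\vec u\prec\overline M$, where the bar denotes the substitution $\{\vec N/\vec x\}$.*

*Proof.* We use induction on $M$. Variables and applications are immediate, and abstractions follow from (b). For the constants, $\mathcal O(\underline r)=\delta_r$ and $\mathcal O(\mathtt{sample})=\mathsf{unif}$.

For $\mathtt YL$, let $f=[\![L]\!]\vec u$, so that $f\prec\overline L$. If $v\prec\mathtt Y\overline L$, then $f(v)\prec\overline L(\mathtt Y\overline L)$, and hence $f(v)\prec\mathtt Y\overline L$ by (b). Now (a) gives $\sup_jf^j(0)\prec\mathtt Y\overline L$.

For $\mathtt{let}(x,L,N)$, the induction hypothesis with $\delta_r\prec\underline r$, followed by (b), gives $[\![N]\!](\vec u,\delta_r)\prec\mathtt{let}(x,\underline r,\overline N)$. Apply (c) with $E=\mathtt{let}(x,[\,],\overline N)$. The case of $\mathtt{ifz}$ is the same, with $K(r)$ the denotation of the branch that $r$ selects.

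For $\underline p(M_1,\dots,M_n)$, property (b) gives $\delta_{p(\vec r)}\prec\underline p(\underline{r_1},\dots,\underline{r_n})$ for all $\vec r$. Apply (c) successively for $i=n,\dots,1$, with $E=\underline p(\underline{r_1},\dots,\underline{r_{i-1}},[\,],\overline M_{i+1},\dots,\overline M_n)$. This builds the iterated integral defining $p_*$. ∎

**Theorem 7.3 (Adequacy).** *For every closed term $M$ of type $\mathcal R$, we have $[\![M]\!]=\mathcal O(M)$.*

*Proof.* Lemma 7.2 gives $[\![M]\!]\le\mathcal O(M)$. Conversely, $N\mapsto[\![N]\!](U)$ is harmonic by Proposition 7.1. So Lemma 3.2 gives

$$[\![M]\!](U)\ge\int\delta_r(U)\,\mathcal O(M)(dr)=\mathcal O(M)(U).\qquad∎$$

## 8 Related work and conclusion

The model, the language and the final statements are due to [EPT]. We also keep several of their arguments: the decomposition of terms by skeletons, the cancellation step in Lemma 6.1, the use of the real parameters of tests in Lemma 6.3, and the logical relation. Crubillé [2018] and Ehrhard [2020] build on cartesian closure and quote it from [EPT]. Ehrhard and Geoffroy [2025, Section 7] prove it again for integrable cones, still by means of local cones and a calculus of finite differences. Crubillé's power series expansion of stable functions requires further hypotheses on the cones. Cubes need none, since on $\mathbf 2^n$ every function is a polynomial.

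The combinatorics behind Theorem 4.5 has close precedents. Duarte and Torres [2008] let maps act on discrete cubes to obtain a Faà di Bruno formula for finite differences. Hartmann [2026] derives a closed formula, for maps between abelian groups, by composing two Boolean Taylor expansions. That is the substitution used in our proof, and composability of pre-stable maps can also be read off from his formula. We need only the positivity of the coefficients, and never compute them. Ehrhard and Walch [2026] study the difference functor $(x,u)\mapsto(f(x),f(x+u)-f(x))$ on models of linear logic; it corresponds to the action of $f$ on cubes of dimension one. Up to normalization, real-valued cubes are the totally monotone set functions of Choquet [1954], whose description by Möbius coefficients is classical [Chateauneuf and Jaffray 1989]. In a similar spirit, Ressel [2023] characterizes by higher monotonicity the maps that preserve multivariate distribution functions.

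Defining morphisms by the probes they preserve, and function spaces by an exponential law, is the method of concrete sheaves [Baez and Hoffnung 2011]. It underlies quasi-Borel spaces [Heunen et al. 2017] and their extensions with recursion [Vákár et al. 2019; Matache et al. 2022]. There the exponential law is the *definition* of the probes of a function space. For cones it must be proved, because the cubes of $P\Rightarrow Q$ are already determined by its addition. Finally, Lemma 3.2 is the usual minimality argument for hitting probabilities [Norris 1997, Section 1.3].

Our contribution is to use cubes as probes for stability throughout the construction. This removes local cones, the inductive form of absolute monotonicity, the chain rule and the parity computations. Once Theorem 4.5 is proved, no finite difference appears again.
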